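\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\ep}{\varepsilon}
\newcommand{\dR}{{\mathbb R}}
\newcommand{\conv}{{\rm conv}}

\begin{document}

\title{A Short Proof of the Folk Theorem for\\ Bounded Computational Capacity Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hern\'andez and Solan proved a folk theorem for two-player repeated games in which the players
randomize over finite automata and pay for each state.
We give a short and self-contained proof.
Each player tosses a fair coin between two automata,
and the same automata serve for all sufficiently small memory costs.
The construction is also an equilibrium for the lexicographic preferences of Abreu and Rubinstein,
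so mixing alone suffices to approximate every feasible and strictly individually rational payoff.
\end{abstract}

\section{Introduction}

The idea that a theory of choice should account for the limited resources of the decision maker goes back to Simon \cite{S55}.
In repeated games these resources are usually measured by the number of states of an automaton that carries out the strategy.
Some authors impose a bound on this number (Neyman \cite{N85}, \cite{N98}, Ben Porath \cite{B93}).
Others let the players choose it, and assume that they prefer small automata
(Rubinstein \cite{R86}, Abreu and Rubinstein \cite{AR88}).

Under the second approach the folk theorem fails in pure strategies.
Abreu and Rubinstein showed that long-run equilibrium play must be coordinated:
the actions of the two players are matched one-to-one.
For recent work on pure equilibria with a fixed cost per state, see Muhammad and Joseph \cite{MJ26}.
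Hern\'andez and Solan \cite{HS10}, \cite{HS16} allowed the players to mix, charged a cost $c$ per state,
and proved that every feasible and strictly individually rational payoff is a limit of equilibrium payoffs as $c$ vanishes.
The purpose of this paper is to give a simpler proof of their theorem.

We keep the outline of their equilibrium play.%
\footnote{Our comments on their proof refer to the preprint \cite{HS10}.}
It opens with a long punishment phase, to which an automaton returns when it detects a deviation; this device is from \cite{AR88}.
A coordinated babbling phase follows, and then a regular phase that yields the target payoff
and re-uses randomly chosen babbling states.
From \cite{HS10} we also take the marking of the end of the babbling phase by an exceptionally long run,
and the observation that two different continuations of the punishment phase require two disjoint copies of it.
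We count states by exhibiting distinct continuations, a standard method
(Kalai and Stanford \cite{KS88}, Neyman \cite{N98}).

The difficulty in \cite{HS10} is that a player who locates the opponent's re-used states may be able to exploit them.
The search must therefore be made too expensive.
This calls for a mixture of a growing number of automata, re-used states spaced according to distinct primes,
a bound on the number of automata that an opponent of a given size can fool,
and a choice of sizes that keeps $c$ between an upper and a lower bound.

We remove this difficulty by placing {\em a run of punishing states right after every re-used state}.
Then even a player who knows the opponent's automaton cannot earn more than the target payoff,
and large automata need no separate analysis.
The only remaining task of mixing is to keep a player from saving states by entering the regular phase early,
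and for this two automata with disjoint sets of re-used states are enough.
The verification consists of two short lemmas.
A further observation, that at most one action pair outside a $2\times2$ subgame is ever needed,
lets us use the same babbling phase in all games.

Section \ref{sec model} gives the model and the results.
Section \ref{sec pd} carries out the construction for the Prisoner's Dilemma,
and Section \ref{sec general} adds the one action pair that a general game may require.

\section{The Model and the Main Result}
\label{sec model}

\subsection{Repeated Games}

Each player $i\in\{1,2\}$ has a finite action set $A_i$ and a payoff function $u_i:A_1\times A_2\to\dR$.
The game is repeated infinitely often, and plays are evaluated by their long-run average payoff.
Let
\[ v_i:=\min_{a_{3-i}\in A_{3-i}}\ \max_{a_i\in A_i}u_i(a_i,a_{3-i}), \]
and call a minimizer $a_{3-i}$ a {\em punishing action} of player $3-i$.
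The feasible payoffs and the strictly individually rational payoffs are, respectively,
\[ F:=\conv\{u(a)\colon a\in A_1\times A_2\},\qquad V:=\{x\in\dR^2\colon x_1>v_1,\ x_2>v_2\}. \]

\subsection{Automata}

A {\em pure automaton} $P_i$ of player $i$ consists of a finite set of states $Q$, an initial state,
an output function $f:Q\to A_i$, and a transition function $g:Q\times A_{3-i}\to Q$.
In state $q$ it plays $f(q)$, receives the opponent's action $a$ as input, and moves to $g(q,a)$.
Its {\em size} is $|P_i|:=|Q|$.
When two pure automata meet, their pair of states is eventually periodic,
so the long-run average payoff $\gamma(P_1,P_2)\in\dR^2$ exists.

A {\em mixed automaton} $M_i$ is a lottery, drawn once before play begins,
over pure automata of one common size $|M_i|$.
We extend $\gamma$ to mixed automata by taking expectations.

\subsection{Bounded Computational Capacity Equilibrium}

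\begin{definition}[Hern\'andez and Solan]
\label{def bcc}
For $c>0$, a {\em $c$-BCC equilibrium} is a pair $M=(M_1,M_2)$ of mixed automata that is a Nash equilibrium
when player $i$'s utility is $U_i^c(M):=\gamma_i(M)-c|M_i|$.
A vector $x$ is a {\em BCC equilibrium payoff} if there are $c$-BCC equilibria $M(c)$,
one for each sufficiently small%
\footnote{See Section \ref{sec range} on the range of $c$.}
$c>0$, such that $U_i^c(M(c))\to x_i$ and $c|M_i(c)|\to0$ as $c\to0$, for $i=1,2$.
\end{definition}

\subsection{The Main Result}

\begin{theorem}[Hern\'andez and Solan]
\label{th folk}
If $x\in F\cap V$, then $x$ is a BCC equilibrium payoff.
\end{theorem}

We will prove a stronger statement, in which the cost does not appear.

\begin{theorem}
\label{th lex}
Let $x\in F\cap V$ and $\ep>0$.
There is a pair $M=(M_1,M_2)$ of mixed automata, each uniform on two pure automata,
such that $\|\gamma(M)-x\|<\ep$ and, for each player $i$ and each pure automaton $P_i$,
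\begin{enumerate}
\item[(a)] $\gamma_i(P_i,M_{3-i})\le\gamma_i(M)$;
\item[(b)] if equality holds in (a), then $|P_i|\ge|M_i|$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th folk} from Theorem \ref{th lex}]
Let $M$ satisfy (a) and (b).
Up to the names of the states, there are finitely many pure automata smaller than $M_i$.
Hence there is $\delta>0$ such that a player who switches to a smaller automaton loses at least $\delta$ in average payoff.
If $c\max_i|M_i|\le\delta$, such a switch is unprofitable, and by (a) so is any other pure deviation.
The utility of a mixed deviation is an average of utilities of pure ones.
Thus $M$ is a $c$-BCC equilibrium for all $c$ up to some positive threshold.

Let $M^l$ be the pair obtained for $\ep=1/l$, and let $c_l$ be its threshold.
Lower the thresholds so that they decrease strictly to $0$ and $c_l\max_i|M_i^l|\le1/l$.
Then $M(c):=M^l$ for $c\in(c_{l+1},c_l]$ satisfies Definition \ref{def bcc}.
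\end{proof}

\subsection{Comments and Discussion}

Neither of the following comments is used in the proof.

\subsubsection{Lexicographic preferences}

Conditions (a) and (b) say that $M$ is an equilibrium for players who maximize their expected payoff
and break ties in favor of fewer states.
The model of \cite{HS10} departs from the lexicographic model of \cite{AR88} by introducing both mixing and a positive cost.
Theorem \ref{th lex} shows that mixing alone yields equilibrium payoffs arbitrarily close to each point of $F\cap V$.

\subsubsection{On the range of the cost}
\label{sec range}

The definition in \cite{HS10} is worded for every $c>0$, while the proof there, like ours, treats small $c$.
This is how the definition must be read, since for other costs there may be no equilibrium at all.
Take $c=10$ in the game
\[ \begin{array}{|c|c|}\hline 30,0&0,2\\ \hline 0,9&60,1\\ \hline\end{array} \]
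where $(45,3)\in F\cap V$.
In equilibrium player 2 uses one state, so she plays Left forever with some probability $p$, and Right forever otherwise.
If player 1 also uses one state, they play the one-shot equilibrium, so $p=\frac23$,
and a second state would raise player 1's payoff from $20$ to $40$.
If player 1 uses more states, then $0<p<1$,
and in the long run she best-replies to both columns, as two states suffice for this.
But then Left gives player 2 the payoff $0$ and Right gives her $1$, which contradicts $p>0$.

\section{BCC Equilibria in the Prisoner's Dilemma}
\label{sec pd}

Here we prove Theorem \ref{th lex} under the following assumption, which holds in the Prisoner's Dilemma:
each player has a punishing action named $D$ and another action named $C$, and
\[ x\in V\cap\conv\{u(a)\colon a\in\{C,D\}^2\}. \]
We use nothing else about the payoffs, and we allow the players to have further actions.
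Sequences are written as words, with powers denoting repetition.

\subsection{The Equilibrium Play}

Approximate the weights of the four action pairs by positive rationals.
As $V$ is open, this gives a finite play
\begin{equation}
\label{eq cycle}
\omega_0=(C,C)^k\,(D,D)^r\,z(1)\,z(2)\cdots z(m),\qquad k,r,m\ge1,
\end{equation}
with each $z(t)\in\{(C,D),(D,C)\}$, whose average payoff $x^*$ lies in $V$ and satisfies $\|x^*-x\|<\ep$.
Put
\[ n:=k+r+m,\qquad \eta:=\min_i\,(x_i^*-v_i)>0,\qquad \Delta:=\max_{i,a}|u_i(a)-x_i^*|, \]
and fix an integer $L>2n\Delta/\eta$.

Let $y:=C^kD^r$ be the word that both players play at the start of $\omega_0$.
For $a\in\{C,D\}$ define the {\em block}
\[ W_a:=y\,a\,D^L. \]
The displayed letter $a$ is the {\em key} of the block. Finally, let
\[ S:=\underbrace{D^K}_{\text{Punishment}}\ \underbrace{(W_CW_D)^{2m}\,C}_{\text{Babbling}}, \]
where $K$ is the length of the babbling part. Thus $K>L$, and $S$ has length $N:=2K$.
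The initial $D^K$ and the closing $D^L$ of each block are called {\em punishment runs}.

In equilibrium both players will play $S$, and then they will repeat $\omega_0$ forever.

\subsection{An automaton $M_i$ for player $i$}

We define two pure automata $P_i^0$ and $P_i^1$, and let $M_i$ choose each with probability $\frac12$.
Fix $j\in\{0,1\}$.

\paragraph{Step 1: The word $S$.}
The states of $P_i^j$ are the positions $1,\ldots,N$ of $S$, and the initial state is $1$.
The output $f(q)$ is the $q$'th letter of $S$, and
\[ g(q,f(q))=q+1,\qquad 1\le q<N. \]

\paragraph{Step 2: The regular play.}
For $1\le t\le m$, let $h_t$ be the key of the $(jm+t)$'th copy of the block $W_{z_i(t)}$, so that $f(h_t)=z_i(t)$.
Denote this set of keys by $H_i^j$. Observe that
\begin{equation}
\label{eq disjoint}
H_i^0\cap H_i^1=\emptyset.
\end{equation}
Let $s$ be the first state of the block that contains $h_1$, and set
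\[ g(N,C)=s,\qquad g(h_t,z_{3-i}(t))=\begin{cases}h_{t+1}&t<m,\\ s&t=m.\end{cases} \]
This does not conflict with Step 1, because $z_{3-i}(t)\ne f(h_t)$.
The $n$ states $s,s+1,\ldots,h_1-1,h_1,h_2,\ldots,h_m$ now form a cycle, which we call the {\em loop}.
The play during one turn of the loop is $\omega_0$.

\paragraph{Step 3: Deviations.}
Every remaining transition is a {\em restart}: it leads to state $1$.

\subsection{The expected payoff under $(M_1,M_2)$}

Whichever automata are drawn, both play $S$ and then enter their loops at the same stage.
From then on they repeat $\omega_0$. Hence $\gamma(M_1,M_2)=x^*$, and $|M_1|=|M_2|=N$.

\subsection{$(M_1,M_2)$ is an Equilibrium}

The construction treats the players alike, so we consider only a deviation of player 2, to an arbitrary pure automaton $P_2$.
We first show that she cannot raise her payoff, even if she is told $j$.

\begin{lemma}
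\label{lemma payoff}
For $j=0,1$ we have $\gamma_2(P_1^j,P_2)\le x_2^*$.
If equality holds, then from some stage on $P_1^j$ moves along its loop, and in particular it restarts only finitely often.
\end{lemma}

\begin{proof}
The {\em excess} of a stage is player 2's payoff in it minus $x_2^*$.
It is at most $\Delta$, and it is at most $-\eta$ when player 1 plays $D$.
A full turn of the loop has total excess $0$,
so any sequence of consecutive moves along the loop has total excess at most $(n-1)\Delta$.

Divide the play into {\em rounds}, starting a new round whenever $P_1^j$ is in the first state of a punishment run.
Since state $1$ begins a punishment run, and every key is followed by one, we have:
\begin{enumerate}
\item[(i)] a transition out of a key, or out of state $N$, either ends the round or leads to a state of the loop;
\item[(ii)] a transition out of a state of the loop either ends the round or is a move along the loop.
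\end{enumerate}
We claim that every finite round has negative total excess.
This is clear if the round ends within its opening punishment run.
Otherwise that run contributes at most $-L\eta$.
Within the next $k+r+1\le n$ stages the automaton restarts, or leaves a key, or leaves state $N$.
By (i) and (ii), whatever remains of the round consists of moves along the loop and one final stage.
The total excess is therefore at most
\[ -L\eta+n\Delta+(n-1)\Delta+\Delta=-L\eta+2n\Delta<0. \]

Suppose that there are infinitely many rounds.
The pair of states is eventually periodic, and a period can be chosen to consist of whole rounds,
so $\gamma_2(P_1^j,P_2)<x_2^*$.
Otherwise the last round is infinite.
By (i) and (ii) the automaton then eventually moves along its loop forever, and the payoff is $x_2^*$.
\end{proof}

Against a known $P_1^j$, player 2 could enter the loop at the first visit to $H_1^j$, and skip the rest of $S$.
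The next lemma shows that against the mixture no states can be saved.

\begin{lemma}
\label{lemma size}
If $P_1^0$ and $P_1^1$ both restart only finitely often against $P_2$,
then $P_2$ has at least $N$ states whose output is $C$ or $D$.
\end{lemma}

\begin{proof}
The {\em echo} of a state $q$ of $P_2$ is the infinite word that $P_2$ outputs when it starts at $q$
and each output is fed back to it as input (an output other than $C$ or $D$ is fed back as $D$).
Deleting the first letter of an echo gives the echo of the next state.
Each state has just one echo, so it suffices to find $N$ distinct echoes that begin with $C$ or $D$.

Let $e^j$ be the echo of the state that $P_2$ occupies when $P_1^j$ visits state $1$ for the last time.
From that stage on, as long as player 2 follows the word $Sy$, so does $P_1^j$,
passing through the states $1,\ldots,N,s,\ldots,h_1-1$.
Hence player 2's actions agree with $e^j$ up to and including her first departure from $Sy$, if there is one.
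Such a departure causes a restart unless it occurs at a position in $H_1^j$. Therefore:
\begin{center}
either $e^j$ begins with $Sy$, or it first differs from $Sy$ at a position in $H_1^j$.
\end{center}
All keys come after position $K+1$, so both $e^0$ and $e^1$ begin with $D^KC$.

\smallskip
\noindent\textbf{Case 1:} $e^0\ne e^1$.
Delete $0,1,\ldots,K-1$ initial letters from each of the two words.
The $2K=N$ resulting echoes begin with $D$ and are distinct:
the position of the first $C$ tells how many letters were deleted, and the letters after it tell from which word.

\smallskip
\noindent\textbf{Case 2:} $e^0=e^1$.
By (\ref{eq disjoint}), this word begins with $Sy$.
Each block ends with $D$ and contains no more than $k$ consecutive $C$'s,
so the first occurrence of $C^{k+1}$ in $Sy$ starts at position $N$.
Delete $0,1,\ldots,N-1$ initial letters.
The $N$ resulting echoes begin with $C$ or $D$, and they are distinct, because $C^{k+1}$ first occurs in them at different positions.
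\end{proof}

Lemma \ref{lemma payoff} gives part (a) of Theorem \ref{th lex}.
If equality holds in (a), it holds against both $P_1^0$ and $P_1^1$,
and the two lemmas give $|P_2|\ge N=|M_2|$. This is part (b).

\section{The General Case}
\label{sec general}

Now take any game and any $x\in F\cap V$.
Each player has at least two actions: if player $i$ had only one, then $v_{3-i}$ would be the opponent's highest payoff,
and $x_{3-i}>v_{3-i}$ would be impossible.
Give the name $D$ to a punishing action of each player.

A ray from $u(D,D)$ through $x$ meets the (possibly degenerate) polygon $F$ for the last time at a vertex or on an edge.
Hence $x\in\conv\{u(D,D),u(a),u(b)\}$ for some action pairs $a$ and $b$.
For each player $i$, give the name $C$ to $a_i$ if $a_i\ne D$, and to any action other than $D$ otherwise.
Then $a\in\{C,D\}^2$. If also $b\in\{C,D\}^2$, Section \ref{sec pd} applies. So assume that $b\notin\{C,D\}^2$.

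\paragraph{The automata.}
Rational approximation gives a play $\omega_0$ of the form (\ref{eq cycle}), with average $x^*\in V$ and $\|x^*-x\|<\ep$,
in which the last $d$ of the pairs $z(t)$ equal $b$, where $1\le d<m$, and the others are $(C,D)$ or $(D,C)$.
Define $L$, $S$ and $N$ as before.
\begin{itemize}
\item If $b_i\in\{C,D\}$, define $P_i^j$ exactly as before.
Steps 1 and 2 still do not conflict, since $b_{3-i}\notin\{C,D\}$. Here $|M_i|=N$.
\item If $b_i\notin\{C,D\}$, make one change: for $t>m-d$, let $h_t$ be a new state with output $b_i$, rather than a key.
The transitions are given by the same rules, and $H_i^j:=\{h_1,\ldots,h_{m-d}\}$. Here $|M_i|=N+d$.
\end{itemize}
In both cases $h_1$ is a key and the loop generates $\omega_0$, so $\gamma(M_1,M_2)=x^*$.

\paragraph{The two lemmas.}
The new states lie on the loop, and each transition out of them is a move along the loop or a restart.
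So (i) and (ii) still hold, and with them the proof of Lemma \ref{lemma payoff}.
No new state is visited while $Sy$ is played, and $H_1^0$ and $H_1^1$ are still disjoint sets of keys.
So the proof of Lemma \ref{lemma size} holds word for word.
As before, by symmetry we consider only player 2.
The lemmas give (a), and they give (b) when $b_2\in\{C,D\}$.

\paragraph{The new states are needed.}
It remains to prove (b) when $b_2\notin\{C,D\}$. Suppose that $\gamma_2(M_1,P_2)=x_2^*$.
By Lemma \ref{lemma payoff}, the play of $P_2$ against $P_1^0$ eventually repeats $\omega_0$.
Consider the states of $P_2$ in the last $d$ stages of one such repetition.
Started at the $l$'th of them and given the constant input $b_1$,
the automaton outputs $b_2$ exactly $d-l+1$ times and then outputs $C$.
These $d$ states are therefore distinct.
Their output is $b_2$, so they are not among the $N$ states provided by Lemma \ref{lemma size}.
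Hence $|P_2|\ge N+d=|M_2|$.
This completes the proof of Theorem \ref{th lex}, and with it the proof of Theorem \ref{th folk}.

\end{document}
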